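\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Db}{\overline{\mathbb D}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\im}{Im}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=3pt}

\title[Generic singularity formation on a disk]{An elementary proof of generic singularity formation for the Keller--Segel system on a disk}
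\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 35B44, 35B45, 35J61}
\keywords{Keller--Segel system, Neumann boundary condition, mean-field equation, a priori estimate, generic singularity}

\begin{document}
\begin{abstract}
Choi and Seo proved that, on a disk, the parabolic--elliptic Keller--Segel system with mass at least $4\pi$ becomes singular for an open dense set of initial densities. We give a short, self-contained proof of their theorem. The original argument depends on the refined blow-up analysis of the stationary problem. We replace that theory by a differential inequality along radii and one application of Stokes' theorem, which bound the equilibria at resonant and nonresonant masses alike. The dynamical argument takes place in $L^2$ and uses no invariant manifold.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

On a bounded planar domain, the Keller--Segel system changes its behavior at the effective mass $\beta=4\pi$. Below this value all solutions are bounded \cite{NSY,Suzuki}. Above it, data concentrated near the boundary can blow up \cite{Nagai}, although smooth equilibria continue to exist. Choi--Seo \cite{CS} recently showed that on a disk singular behavior is typical as soon as $\beta\ge4\pi$.

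The deepest input to their proof is the compactness of the set of equilibria at a fixed mass, which they derive from the theory of bubbling solutions of mean-field equations. We show that on the disk this compactness follows from a direct calculation, and we shorten the rest of the argument.

\subsection{Equation and main theorem}

By scaling it is enough to treat the unit disk $\D\subset\C$. The system, introduced by J\"ager--Luckhaus \cite{JL}, reads
\begin{equation}\label{eq:KS}
 \partial_t\rho=\Delta\rho-\beta\diver(\rho\nabla c),\qquad
 -\Delta c=\rho-\frac1\pi,\qquad \int_\D\rho=1,\quad\int_\D c=0,
\end{equation}
with $\partial_\nu\rho=\partial_\nu c=0$ on $\partial\D$. For a fixed $1<s<3/2$, we give
\[
 X=\Bigl\{\rho\in H^s(\D):\ \min_{\Db}\rho>0,\ \int_\D\rho=1\Bigr\}
\]
the $H^s$ topology, and we write $T_{\max}(\rho_0)$ for the lifespan of the solution with datum $\rho_0$.

\begin{theorem}[Choi--Seo {\cite[Theorem~1.1]{CS}}]\label{thm:main}
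If $\beta\ge4\pi$, then $X$ contains an open dense set $\mathcal O_\beta$ such that each $\rho_0\in\mathcal O_\beta$ satisfies either
\begin{enumerate}
\item $T_{\max}(\rho_0)<\infty$ and $\lim_{t\uparrow T_{\max}}\|\rho(t)\|_\infty=\infty$, or
\item $T_{\max}(\rho_0)=\infty$ and $\lim_{t\to\infty}\|\rho(t)\|_\infty=\infty$.
\end{enumerate}
If $0<\beta<4\pi$, all solutions starting in $X$ are global and uniformly bounded.
\end{theorem}

We assume no result of \cite{CS}. Besides textbook analysis and linear elliptic and parabolic theory, we quote only the local existence theory stated in Section~\ref{sec:local} and the finite-dimensional \L{}ojasiewicz inequality \eqref{eq:Loj}. The extensions to other domains and to closed surfaces in \cite[Theorem~1.2]{CS} are not considered here.

\subsection{Earlier work on the stationary problem}

The concentration theory of Brezis--Merle and Li--Shafrir \cite{BM,LS}, adapted to the Neumann condition by Wang--Wei \cite{WW}, shows that equilibria can be unbounded only when $\beta\in4\pi\N$. These resonant masses include the endpoint of Theorem~\ref{thm:main}, and they call for an expansion of the mass in terms of the bubble scales. On closed surfaces, Chen--Lin \cite{CL} obtained such an expansion from the pointwise estimate that Li \cite{Li} proved by moving planes. Ahmedou--Hu--Wang--Zhang \cite[Proposition~2.3]{AHWZ} established the Neumann version, on which \cite[Proposition~6.2]{CS} relies. For even equilibria concentrating at two opposite boundary points of the disk, Horstmann \cite{Horstmann} derived the expansion from an exact identity.

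Our argument uses two quantities known from the classification of entire solutions of the Liouville equation. The first is the Schwarzian derivative, used in that setting by Hang--Wang \cite{HW}; see also \cite{CLZ}. The second is the $P$-function of Ciraolo--Farina--Polvara \cite{CFP}, who build on Wang \cite{Wang}. A Harnack inequality for the $P$-function takes the place of Li's estimate. A winding number then yields both the quantization of the mass and the sign of its first correction. To our knowledge, this route to compactness is new.

\subsection{Proof strategy}

We keep the outline of Choi--Seo. All equilibria are unstable, and they have finitely many energy values. If nonsingular data were dense in an open set, one could perturb a datum of least limiting energy and reach a contradiction. The instability identity \eqref{eq:trace}, this choice of datum, and the use of trapping and backward uniqueness are their ideas. The proof is simplified in four places.

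\emph{Instability} (Section~\ref{sec:energy}). The energy along a M\"obius orbit has a closed form, and \eqref{eq:trace} is its Laplacian. No auxiliary boundary value problem has to be solved.

\emph{Compactness} (Section~\ref{sec:compact}). This is the main change. For an equilibrium $p$, let $w$ be a suitable multiple of $p^{-1/2}$. On the region where $p$ concentrates, the mass agrees with the spherical area swept out by $\nabla w/2$, up to explicit errors. Up to a boundary term, that area is quantized. Along an unbounded sequence of equilibria the total error would tend to zero without vanishing, which is impossible at fixed mass. We never rescale, classify, or separate bubbles.

\emph{Dynamics} (Sections~\ref{sec:flow} and~\ref{sec:proof}). The gradient inequality follows from convexity of the energy on high modes. A cone estimate for two trajectories replaces the center-stable manifold. We define the exceptional set by a lower limit, so the full limits in Theorem~\ref{thm:main} need no separate argument.

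\emph{Subcritical masses} (Section~\ref{sec:sub}). Jensen's inequality and Duhamel's formula replace the Moser--Trudinger inequality and parabolic iteration.

\section{Energy and instability on the disk}\label{sec:energy}

Integrals without a stated domain are over $\D$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and $L^2_0$ for the mean-zero subspace. The solution operator $G:\rho\mapsto c$ has the classical kernel
\begin{equation}\label{eq:green}
 G(z,y)=-\frac1{2\pi}\log\bigl(|z-y|\,|1-z\bar y|\bigr)+\frac{|z|^2+|y|^2}{4\pi}-\frac3{8\pi}.
\end{equation}
We often use that $|z-y|\le|1-z\bar y|\le2$ on $\Db\times\Db$. Along positive solutions, the free energy $\F(\rho)=\int\rho\log\rho-\frac\beta2\langle\rho,G\rho\rangle$ obeys
\begin{equation}\label{eq:diss}
 \frac d{dt}\F(\rho)=-\mathcal D(\rho),\qquad
 \mathcal D(\rho)=\int\rho\,|\nabla(\log\rho-\beta G\rho)|^2 .
\end{equation}
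An \emph{equilibrium} is a smooth positive probability density $p$ on $\Db$ for which $\log p-\beta Gp$ is constant. The linearization of \eqref{eq:KS} along a solution $\rho$ is
\begin{equation}\label{eq:lin}
 \partial_t\eta=\Delta\eta-\beta\diver(\eta\nabla c+\rho\nabla G\eta),\qquad\partial_\nu\eta=0 .
\end{equation}

The next result is \cite[Theorem~3.1]{CS}. The test fields used there generate M\"obius maps \cite[Remark~3.2]{CS}, and we compute with the maps themselves.

\begin{proposition}[Instability]\label{prop:unstable}
Let $\beta\ge4\pi$ and let $p$ be an equilibrium. Then \eqref{eq:lin} with $\rho=p$ has a solution $e^{\gamma t}\eta$ with $\gamma>0$ and $0\ne\eta\in L^2_0$.
\end{proposition}
\begin{proof}
For $b\in\D$, let $p_b$ be the push-forward of $p$ under $m_b(z)=(z+b)/(1+\bar bz)$. This map multiplies each of $|z-y|$ and $|1-z\bar y|$ by $|m_b'(z)m_b'(y)|^{1/2}$. In particular, $1-|m_b|^2=(1-|z|^2)|m_b'|$. The entropy changes by $-2\int p\log|m_b'|$, so \eqref{eq:green} gives
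\[
 \F(p_b)=\text{const}+\int p\,\Bigl[\Bigl(\frac\beta{2\pi}-2\Bigr)\log|m_b'|+\frac\beta{4\pi}(1-|z|^2)|m_b'|\Bigr].
\]
Since $|m_b'|=(1-|b|^2)|1+\bar bz|^{-2}$, at $b=0$ we have $\Delta_b\log|m_b'|=-4$ and $\Delta_b|m_b'|=-4(1-|z|^2)$. Therefore
\begin{equation}\label{eq:trace}
 \Delta_b\F(p_b)\big|_{b=0}=8-\frac{2\beta}\pi-\frac\beta\pi\int(1-|z|^2)^2p<0 .
\end{equation}
As $p$ is a critical point of $\F$ at fixed mass, the Hessian $Q(\eta)=\int\eta^2/p-\beta\langle\eta,G\eta\rangle$ takes a negative value on $L^2_0$.

Let $G_p$ be the inverse on $L^2_0$ of $-\diver(p\nabla\,\cdot\,)$ with the Neumann condition. Both $G$ and $G_p$ are compact, and $\langle\eta,G\eta\rangle\le\|p\|_\infty\langle\eta,G_p\eta\rangle$. Hence $Q$ attains a minimum $-\gamma<0$ on $\{\langle\eta,G_p\eta\rangle=1\}$. A minimizer satisfies $\eta/p-\beta G\eta=-\gamma G_p\eta+\text{const}$. It is therefore smooth, $\partial_\nu\eta=0$, and
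\[
 \diver\bigl(p\nabla(\eta/p-\beta G\eta)\bigr)=\gamma\eta .
\]
Because $\nabla p=\beta p\nabla Gp$, the left side equals the right side of \eqref{eq:lin}.
\end{proof}

\section{Compactness of equilibria}\label{sec:compact}

\begin{theorem}[Compactness at every mass]\label{thm:compact}
For each $\beta>0$, the equilibria form a compact subset of $C(\Db)$.
\end{theorem}

In this section all constants depend only on $\beta$. Given an equilibrium $p$, set
\[
 a=\frac\beta{8\pi},\qquad w=(\pi ap)^{-1/2},\qquad v=\log w .
\]
Then $v_{z\bar z}=w^{-2}-a$, $\partial_\nu w=0$, and $\int w^{-2}=\beta/8$. By \eqref{eq:green}, there is a number $\Lambda=\Lambda(p)>0$ with
\begin{equation}\label{eq:rep}
 \log\frac{w(z)}\Lambda=2a\int p(y)\log\bigl(|z-y|\,|1-z\bar y|\bigr)\,dy-a|z|^2 .
\end{equation}
Since $p$ has mass one, it follows that
\begin{equation}\label{eq:L1}
 w\le C\Lambda,\qquad \int_\D\Bigl|\log\frac w\Lambda\Bigr|+\int_{\partial\D}\Bigl|\log\frac w\Lambda\Bigr|\le C .
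\end{equation}
Define
\[
 q=\frac{w_{zz}}w=v_{zz}+v_z^2,\qquad P=\frac{1+|w_z|^2}w,\qquad R=P+aw .
\]
These functions satisfy
\begin{equation}\label{eq:system}
 w_{z\bar z}=P-aw,\qquad q_{\bar z}=-2av_z,\qquad R_z=q\,w_{\bar z}.
\end{equation}
The first identity restates the equation for $v$. The other two follow from
\[
 q_{\bar z}=-2w^{-2}v_z+2v_z(w^{-2}-a),\qquad wP_z=w_{zz}w_{\bar z}+(w_{z\bar z}-P)w_z .
\]
For orientation, the standard bubble $w=\lambda^{-1}+\lambda|z|^2$ solves the equation with $a=0$, and it has $q=0$ and $P=\lambda$.

\subsection{The Schwarzian and a Harnack inequality}

\begin{lemma}\label{lem:q}
For $z\in\D$,
\[
 |q(z)|\le C\int\frac{p(y)}{|1-z\bar y|}\,dy .
\]
\end{lemma}
\begin{proof}
We solve the equation for $q$ explicitly. Write $\zeta=z\bar y$. By \eqref{eq:rep},
\[
 v_z=a\int p(y)\Bigl[\frac1{z-y}-\frac{\bar y}{1-\zeta}-\bar z\Bigr]dy .
\]
The bracket is the $\bar z$-derivative of
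\[
 k(z,y)=\frac{\bar z-\bar y}{z-y}-\frac{\bar y(\bar z-\bar y)}{1-\zeta}-\frac{\bar z^2}2,\qquad |k|\le\frac52 .
\]
By \eqref{eq:system}, the function $H=q+2a^2\int p(y)k(\cdot,y)\,dy$ is holomorphic in $\D$. It is also continuous on $\Db$.

Now let $|z|=1$. In polar coordinates $(r,\varphi)$, the Neumann condition gives $\im\,(z\partial_z)^2w=-\frac12\partial_\varphi\partial_rw=0$, that is, $\im(z^2q)=-\im(zv_z)$. Moreover,
\[
 zv_z=a\int p\,\Bigl[\frac1{1-\bar\zeta}-\frac1{1-\zeta}\Bigr]dy,\qquad
 z^2k=\frac{1-|y|^2}{1-\bar\zeta}-2\zeta-\frac12 .
\]
Consequently, on the circle,
\[
 \im(z^2H)=2a\im\int p\,\Bigl[\frac{1-a+a|y|^2}{1-\zeta}-2a\zeta\Bigr]dy=\im(z^2H_0+bz),
\]
where $b\in\C$ is independent of $z$ and
\[
 H_0(z)=2a\int p(y)\,\frac{(1-a+a|y|^2)\,\bar y^2}{1-z\bar y}\,dy .
\]
Here we used $(1-\zeta)^{-1}=1+\zeta+\zeta^2(1-\zeta)^{-1}$. The holomorphic function $z^2(H-H_0)-bz$ is real on the circle, hence constant. Comparing Taylor coefficients gives $H=H_0$. Thus $q=H_0-2a^2\int pk\,dy$, and the estimate follows.
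\end{proof}

\begin{lemma}[Harnack inequality]\label{lem:harnack}
We have $C^{-1}\Lambda\le R\le C\Lambda$ on $\Db$.
\end{lemma}
\begin{proof}
Put $\sigma=\sqrt{w/\Lambda}$ and $\tau=\sqrt{R/\Lambda}$. From $|w_z|^2\le wR$ and \eqref{eq:system},
\begin{equation}\label{eq:ode}
 |\nabla\sigma|\le\tau,\qquad|\nabla\tau|\le|q|\,\sigma,\qquad\sqrt a\,\sigma\le\tau .
\end{equation}

\emph{Step 1: the center.} On $\{|z|\le1/2\}$, Lemma~\ref{lem:q} bounds $q$, so \eqref{eq:ode} bounds $\nabla\log\tau$. This smaller disk contains a point where $\tau\le C$, because $\int R=\int(w_{z\bar z}+2aw)=2a\int w\le C\Lambda$. By \eqref{eq:L1}, it also contains a point where $\tau\ge\sqrt a\,\sigma\ge C^{-1}$. Hence $C^{-1}\le\tau(0)\le C$.

\emph{Step 2: the radii.} Fix $\xi\in\partial\D$ and restrict all functions to $z=t\xi$, $0\le t<1$. The quantity $d=1-t+|\xi-y|$ is at most $3$ and satisfies $|1-z\bar y|\le d\le3|1-z\bar y|$. Set
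\[
 L(t)=\int p(y)\log\frac3d\,dy,\qquad\text{so that}\qquad 0\le L\le\log\frac3{1-t},\qquad L'=\int\frac{p(y)}d\,dy .
\]
Lemma~\ref{lem:q} and \eqref{eq:rep} give, for some constant $K$,
\[
 |q|\le KL',\qquad\sigma\le Ce^{-2aL}.
\]
The upper bound follows at once, since $\tau(t)\le\tau(0)+C\int_0^tL'e^{-2aL}\le C$. For the lower bound, \eqref{eq:ode} yields
\[
 (\tau+KL\sigma)'\ge-|q|\sigma+KL'\sigma-KL\tau\ge-KL\,(\tau+KL\sigma).
\]
As $\int_0^1L\le C$, we obtain $\tau+KL\sigma\ge C^{-1}$. On the other hand, $L\sigma\le CLe^{-aL}\sqrt\sigma\le C\sqrt\tau$. Hence $\tau$ is bounded below by a positive constant.
\end{proof}

\subsection{The mass and a winding number}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Since $wR\ge1$, Lemma~\ref{lem:harnack} gives $p\le C\Lambda^2$. It therefore suffices to bound $\Lambda$. Indeed, $Gp$ is then bounded in $C^1(\Db)$, and compactness follows from $p=e^{\beta Gp}/\int e^{\beta Gp}$ and elliptic regularity. Suppose instead that $\Lambda\to\infty$ along a sequence of equilibria, whose index we suppress.

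\emph{Step 1: a good sublevel set.} By Lemma~\ref{lem:harnack}, there is a constant $\delta>0$ such that
\begin{equation}\label{eq:P}
 C^{-1}\Lambda\le P\le C\Lambda\qquad\text{on }\{w\le2\delta\Lambda\}.
\end{equation}
We also have $|\nabla w|\le2\sqrt{wR}\le C\Lambda$, and $\int|q|\le C$ by Lemma~\ref{lem:q}. Sard's theorem and the coarea formula provide a regular value $\ell\in(\delta\Lambda,2\delta\Lambda)$ of $w$ on $\Db$ such that $\Gamma=\{w=\ell\}$ satisfies
\begin{equation}\label{eq:level}
 \int_\Gamma(1+|q|)\,|dz|\le C .
\end{equation}
Let $\Omega=\{z\in\Db:w<\ell\}$. By the Neumann condition, $\Gamma$ can meet the circle only at right angles. Thus the boundary $\partial\Omega=\Gamma\cup(\Omega\cap\partial\D)$ is piecewise smooth.

\emph{Step 2: Stokes' theorem.} Let $\Phi=w_{\bar z}=\frac12\nabla w$, so that $1+|\Phi|^2=wP$. On $\partial\Omega$ we can write $\Phi=\pm|\Phi|e^{i\vartheta}$, where $\vartheta:\partial\Omega\to\R/\pi\Z$ is continuous and piecewise smooth. Namely, $\vartheta$ is the direction of $\Phi\ne0$ on $\Gamma$, and it is the tangent direction $\varphi+\pi/2$ on the circle. In particular, $\int_{\partial\Omega}d\vartheta\in\pi\Z$. Stokes' theorem for the smooth form $\frac12\im(\bar\Phi\,d\Phi)/(1+|\Phi|^2)$ reads
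\begin{equation}\label{eq:stokes}
 \int_\Omega\frac{|\Phi_z|^2-|\Phi_{\bar z}|^2}{(1+|\Phi|^2)^2}
 =\frac12\int_{\partial\Omega}\Bigl(1-\frac1{wP}\Bigr)d\vartheta .
\end{equation}
By \eqref{eq:system}, the integrand on the left is
\[
 \frac{(P-aw)^2-|q|^2w^2}{w^2P^2}=\frac1{w^2}-\frac{2a}{wP}-\frac{|q|^2}{P^2}+\frac{a^2}{P^2}.
\]
Here $\int_\Omega w^{-2}=\beta/8+O(\Lambda^{-2})$ and $\int_\Omega P^{-2}=O(\Lambda^{-2})$. On $\Gamma$, each of $w$, $P$, $|\Phi|$ is comparable to $\Lambda$, so
\[
 |d\vartheta|\le\frac{|w_{z\bar z}|+|w_{zz}|}{|\Phi|}\,|dz|\le C(1+|q|)\,|dz| .
\]
Thus $\int_\Gamma(wP)^{-1}d\vartheta=O(\Lambda^{-2})$ by \eqref{eq:level}. With
\[
 B=\int_{\Omega\cap\partial\D}\frac{d\varphi}{wP},\qquad I=\int_\Omega\frac1{wP},\qquad N=\int_\Omega\frac{|q|^2}{P^2},
\]
identity \eqref{eq:stokes} becomes
\begin{equation}\label{eq:mass}
 \frac\beta8+\eps\in\frac\pi2\Z,\qquad\text{where}\quad\eps=\frac B2-2aI-N+O(\Lambda^{-2}).
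\end{equation}

\emph{Step 3: the error tends to zero.} By \eqref{eq:L1}, $w^{-1}\to0$ in measure, both on $\D$ and on $\partial\D$. On $\Omega$ we have $(wP)^{-1}\le\min\{1,C\Lambda^{-1}w^{-1}\}$. Hence $B\to0$. Since $w^{-1}$ is bounded in $L^2(\D)$, it tends to zero in $L^1(\D)$, and so $I=o(\Lambda^{-1})$. Finally, $|z|^{-1}$ is locally in $L^{3/2}$, so Lemma~\ref{lem:q} and Young's convolution inequality give
\[
 \|q\|_2\le C\|p\|_{6/5}\le C\|p\|_\infty^{1/6}\le C\Lambda^{1/3}.
\]
Thus $N=O(\Lambda^{-4/3})$ and $\eps\to0$. Because $\beta$ is fixed, \eqref{eq:mass} forces $\eps=0$ for large $\Lambda$.

\emph{Step 4: the error is not zero.} If $\Omega$ meets $\partial\D$, let $z_0$ minimize $w$ on $\partial\D$. Otherwise let $z_0$ minimize $w$ on $\Db$; then $w(z_0)\le a^{-1/2}<\ell$, since $\max p\ge1/\pi$. In both cases $z_0\in\Omega$ and $\nabla w(z_0)=0$, where the first case uses the Neumann condition. Hence $w(z_0)=1/P(z_0)\le C/\Lambda$ by \eqref{eq:P}. As $|\nabla\sqrt w|\le\sqrt R\le C\sqrt\Lambda$,
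\[
 w(z)\le C\bigl(\Lambda^{-1}+\Lambda|z-z_0|^2\bigr)\qquad(z\in\Db).
\]
For a constant $r_0>0$ and large $\Lambda$, every $z\in\Db$ with $|z-z_0|<r_0$ therefore lies in $\Omega$ and satisfies
\[
 \frac1{wP}\ge\frac{C^{-1}}{1+\Lambda^2|z-z_0|^2}.
\]
In the first case this gives $B\ge C^{-1}\Lambda^{-1}$, so $\eps>0$ by the bounds on $I$ and $N$ in Step~3. In the second case $B=0$ and $I\ge C^{-1}\Lambda^{-2}\log\Lambda$, so $\eps<0$ because $N\ge0$. Both conclusions contradict $\eps=0$.
\end{proof}

The orders $\Lambda^{-1}$ and $\Lambda^{-2}\log\Lambda$ in Step~4, and their opposite signs, agree with the expansions in \cite{CL,AHWZ}.

\section{The semiflow and local energy estimates}\label{sec:flow}

\subsection{Local evolution}\label{sec:local}

For $0<t\le1$, the Neumann heat semigroup satisfies
\begin{equation}\label{eq:heat}
\begin{gathered}
 \|e^{t\Delta}f\|_\infty\le C_0t^{-1}\|f\|_1,\\
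 \|e^{t\Delta}\diver F\|_2\le Ct^{-3/4}\|F\|_{4/3},\qquad
 \|e^{t\Delta}\diver F\|_\infty\le Ct^{-3/4}\|F\|_4,
\end{gathered}
\end{equation}
where the divergence is taken weakly with zero boundary flux; see \cite[Lemma~1.3]{Winkler}. The quadratic map $\rho\mapsto\rho\nabla G\rho$ is bounded from $L^2$ to $L^{4/3}$. The standard contraction and bootstrap arguments \cite[Chapter~3]{Henry}, with the maximum principle, therefore give a local semiflow $S_t$ for \eqref{eq:KS} on $Y=\pi^{-1}+L^2_0$. It has the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item The set $\{(t,x):0<t<T_{\max}(x)\}$ is open in $\R\times Y$, and $(t,x)\mapsto S_tx$ is a $C^1$ map from it into $C^1(\Db)$. The derivative $DS_t(x)$ is the solution operator of \eqref{eq:lin}.
\item If $x$ is continuous and nonnegative, then the solution is continuous up to $t=0$, and it is smooth and positive for $t>0$.
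\item For each $M$ there is $t_M>0$ such that all data with $\|x\|_2\le M$ have $T_{\max}(x)>t_M$, and their images under $S_{t_M}$ are bounded in $C^1(\Db)$.
\end{enumerate}
For $x\in X$, uniqueness and smoothing show that $S_tx$ is the $H^s$ solution, with the same lifespan. Note also that $\F$ is continuous under uniform convergence of nonnegative densities.

The data for which both alternatives of Theorem~\ref{thm:main} fail form the set
\[
 \B=\Bigl\{x\in X:\ \liminf_{t\uparrow T_{\max}(x)}\|S_tx\|_\infty<\infty\Bigr\}.
\]

\begin{lemma}[Stationary limit points]\label{lem:limit}
If $x\in\B$, then $T_{\max}(x)=\infty$, and $S_tx$ converges uniformly to an equilibrium $p$ along a sequence of times tending to infinity. Moreover, $\F(S_tx)$ decreases to $\F(p)$.
\end{lemma}
\begin{proof}
This is LaSalle's argument. Take $t_n\uparrow T_{\max}(x)$ with $\|S_{t_n}x\|_2\le M$. By (S3), $T_{\max}(x)=\infty$, and a subsequence of $S_{t_n+t_M}x$ converges uniformly to some $x_*\ge0$. Thus $\F(S_tx)$ decreases to $\F(x_*)$. For $0<t<T_{\max}(x_*)$, (S1) gives $S_{t_n+t_M+t}x\to S_tx_*$ uniformly, so $\F(S_tx_*)=\F(x_*)$. By (S2) and \eqref{eq:diss}, $p=S_tx_*$ is an equilibrium.
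\end{proof}

\subsection{Dense range}

The following is an $L^2$ form of \cite[Proposition~5.2]{CS}. Its proof is the Dirichlet quotient argument of Bardos--Tartar \cite{BT}.

\begin{lemma}\label{lem:dense}
For $x\in X$ and $0<T<T_{\max}(x)$, the operator $DS_T(x)$ maps $H^s\cap L^2_0$ onto a dense subspace of $L^2_0$.
\end{lemma}
\begin{proof}
Since $H^s\cap L^2_0$ is dense in $L^2_0$, it suffices to show that $DS_T(x)^*$ is injective on $L^2_0$. This operator sends $\psi(0)$ to $\psi(T)$, where
\[
 \partial_t\psi=\Delta\psi+f,\qquad\partial_\nu\psi=0,
\]
and $f$ is the mean-zero part of $\beta\nabla c\cdot\nabla\psi-\beta G\diver(\rho\nabla\psi)$, with $\rho$ and $c$ evaluated at time $T-t$. Both $\rho$ and $\nabla c$ are bounded, so $\|f\|_2\le C\|\nabla\psi\|_2$. At positive times with $\psi\ne0$, put $\mu=\|\nabla\psi\|_2^2/\|\psi\|_2^2$ and $g=-\Delta\psi-\mu\psi$. Then $\langle g,\psi\rangle=0$, and
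\[
 \mu'=\frac{2\langle g,f-g\rangle}{\|\psi\|_2^2}\le\frac{\|f\|_2^2}{2\|\psi\|_2^2}\le C\mu,\qquad
 (\log\|\psi\|_2)'\ge-\mu-C\sqrt\mu .
\]
If $\psi(0)\ne0$, start from a small positive time at which $\psi\ne0$. The first inequality bounds $\mu$ as long as $\psi\ne0$, and the second then keeps $\|\psi\|_2$ away from zero. Hence $\psi(T)\ne0$.
\end{proof}

\subsection{The gradient inequality and trapping}

\L{}ojasiewicz's theorem \cite{Loj} states that if $f$ is real analytic near $0\in\R^n$, then there are $\theta\in(0,\frac12]$ and $C$ such that
\begin{equation}\label{eq:Loj}
 |f(k)-f(0)|^{1-\theta}\le C|\nabla f(k)|\qquad\text{for small }k .
\end{equation}
We transfer it to $\F$ by the reduction method of Simon and Jendoubi \cite{Simon,Jendoubi}. For earlier Keller--Segel versions, see \cite{FLP,CJS} and \cite[Appendix~B]{CS}.

\begin{proposition}[Gradient inequality]\label{prop:LS}
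For each equilibrium $p$, there are $r,C>0$ and $\theta\in(0,\frac12]$ such that all smooth probability densities with $\|\rho-p\|_\infty<r$ satisfy
\begin{equation}\label{eq:LS}
 |\F(\rho)-\F(p)|^{1-\theta}\le C\sqrt{\mathcal D(\rho)}.
\end{equation}
\end{proposition}
\begin{proof}
Let $W=\{\rho\in Y\cap C(\Db):\|\rho-p\|_\infty<\frac12\min p\}$. The $L^2_0$ gradient $\M(\rho)$ of $\F$ is the mean-zero part of $\log\rho-\beta G\rho$. On $W$, both $\F$ and $\M$ are analytic for the uniform norm, and $\M$ is bounded and Lipschitz for the $L^2$ norm. Poincar\'e's inequality gives $\|\M(\rho)\|_2\le C\sqrt{\mathcal D(\rho)}$.

Put $\kappa=(4\max p)^{-1}$, and let $K\subset L^2_0$ be spanned by the eigenfunctions of $\beta G$ with eigenvalue greater than $\kappa$. This is a finite-dimensional space of smooth functions. On its orthogonal complement $K^\perp$ in $L^2_0$,
\begin{equation}\label{eq:convex}
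 \int\frac{h^2}\rho-\beta\langle h,Gh\rangle\ge\kappa\|h\|_2^2\qquad(\rho\in W,\ h\in K^\perp).
\end{equation}
Thus $D\M(p)$, followed by the projection onto $K^\perp$, is invertible on $K^\perp$. It is also invertible on $K^\perp\cap C(\Db)$, because its value at $h$ differs from $h/p$ by a continuous function. The analytic implicit function theorem gives an analytic map $k\mapsto\hat\rho(k)\in W$, defined for small $k\in K$, with
\[
 \hat\rho(0)=p,\qquad\hat\rho(k)-p-k\in K^\perp,\qquad\M(\hat\rho(k))\in K .
\]
The analytic function $f(k)=\F(\hat\rho(k))$ then has gradient $\nabla f(k)=\M(\hat\rho(k))$.

Given $\rho$ near $p$, let $k$ be the projection of $\rho-p$ onto $K$, and let $h=\rho-\hat\rho(k)\in K^\perp$. Since $\langle\M(\hat\rho(k)),h\rangle=0$, the convexity \eqref{eq:convex} along the segment from $\hat\rho(k)$ to $\rho$ gives
\[
 \kappa\|h\|_2^2\le\langle\M(\rho),h\rangle,\qquad 0\le\F(\rho)-f(k)\le\langle\M(\rho),h\rangle .
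\]
Hence $\|h\|_2\le C\|\M(\rho)\|_2$. It follows that $|\F(\rho)-f(k)|\le C\|\M(\rho)\|_2^2$ and, by the Lipschitz bound, that $|\nabla f(k)|\le C\|\M(\rho)\|_2$. Now \eqref{eq:Loj} and $2(1-\theta)\ge1$ yield $|\F(\rho)-\F(p)|^{1-\theta}\le C\|\M(\rho)\|_2$.
\end{proof}

\begin{lemma}[Trapping]\label{lem:trap}
Let $V$ be a neighborhood in $Y$ of an equilibrium $p$. Then $p$ has a neighborhood $U$ in $Y$ with the following property. If $x\in U\cap X$ and $\F(S_tx)\ge\F(p)$ for $0<t<T_{\max}(x)$, then $T_{\max}(x)=\infty$ and $S_nx\in V$ for every integer $n\ge0$.
\end{lemma}
\begin{proof}
Take $r$ from Proposition~\ref{prop:LS}. By (S1), we may shrink $V$ so that solutions starting in $V$ exist beyond time $2$ and lie within $C^1$ distance $r$ of $p$ for $1\le t\le2$. Write $\rho(t)=S_tx$ and $e(t)=\F(\rho(t))-\F(p)\ge0$. If $U$ is small, then $\rho(0),\rho(1)\in V$.

Suppose that $\rho(0),\dots,\rho(n-1)\in V$ for some $n\ge2$. Then the solution exists on $[1,n]$ and satisfies $\|\rho(t)-p\|_{C^1}<r$ there. While $e>0$, \eqref{eq:diss} and \eqref{eq:LS} give $\sqrt{\mathcal D}\le-C(e^\theta)'$. If $e$ reaches zero, $\mathcal D$ vanishes afterwards. We test \eqref{eq:KS} with $\rho(n)-\rho(1)$, whose gradient is bounded by $2r$, and use $\int\rho=1$ to obtain
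\[
 \|\rho(n)-\rho(1)\|_2^2\le2r\int_1^n\sqrt{\mathcal D(\rho(t))}\,dt\le Ce(1)^\theta .
\]
The constant is independent of $n$ and $x$. By (S1), both $e(1)$ and $\|\rho(1)-p\|_2$ tend to zero as $x\to p$ in $Y$. A choice of $U$ independent of $n$ therefore ensures $\rho(n)\in V$, and the induction continues.
\end{proof}

\subsection{Separation near an unstable equilibrium}

We need only the elementary cone estimate from the Hadamard--Perron theory; compare \cite[Section~6.2]{KH}.

\begin{lemma}[Separation]\label{lem:cone}
Let $\beta\ge4\pi$ and let $p$ be an equilibrium. There are a neighborhood $V$ of $p$ in $Y$ and a nonempty open cone $\mathcal C\subset L^2_0$ such that $\tilde x-x\notin\mathcal C$ whenever $S_nx,S_n\tilde x\in V$ for all integers $n\ge0$.
\end{lemma}
\begin{proof}
The operator $A=DS_1(p)$ is compact on $L^2_0$ by (S1), and it has an eigenvalue $e^\gamma>1$ by Proposition~\ref{prop:unstable}. Split $L^2_0=E_+\oplus E_-$ according to the spectrum in $\{|\lambda|>1\}$ and in $\{|\lambda|\le1\}$. For some $\delta>0$, the spectral radius formula gives equivalent norms with $\|Ah\|\ge(1+3\delta)\|h\|$ on $E_+\ne\{0\}$ and $\|Ah\|\le(1+\delta)\|h\|$ on $E_-$. Set
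\[
 \|h\|=\max\{\|h_+\|,\|h_-\|\},\qquad\mathcal C=\{h:\|h_+\|>\|h_-\|\},
\]
and let $V$ be a ball about $p$ on which $\|DS_1-A\|\le\delta$.

If two orbits stay in $V$, their differences $h^n=S_n\tilde x-S_nx$ satisfy $\|h^{n+1}-Ah^n\|\le\delta\|h^n\|$. Hence $\|h^n_+\|\ge\|h^n_-\|$ implies
\[
 \|h^{n+1}_+\|\ge(1+2\delta)\|h^n\|\ge\|h^{n+1}_-\| .
\]
If $h^0\in\mathcal C$, induction gives $\|h^n\|\to\infty$, which is impossible because $V$ is bounded.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Generic singularity formation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\beta\ge4\pi$]
We show that $\B$ is nowhere dense, so that $\mathcal O_\beta=X\setminus\overline\B$ has the required properties. By \eqref{eq:LS}, $\F$ is locally constant on the set of equilibria in $C(\Db)$. By Theorem~\ref{thm:compact}, it takes only finitely many values there.

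Assume that $\B$ is dense in a nonempty open set $O\subset X$. By Lemma~\ref{lem:limit}, we can select $x\in\B\cap O$ whose limiting energy is least. Let $p$ be the equilibrium which that lemma associates with $x$. Then
\begin{equation}\label{eq:floor}
 \F(S_t\tilde x)\ge\F(p)\qquad\bigl(0<t<T_{\max}(\tilde x)\bigr)
\end{equation}
holds for all $\tilde x\in\B\cap O$. By density and (S1), it holds for all $\tilde x\in O$.

Take $V$ and $\mathcal C$ from Lemma~\ref{lem:cone}, an open set $U$ from Lemma~\ref{lem:trap}, and $T>0$ with $S_Tx\in U$. Lemma~\ref{lem:dense} provides $h\in H^s\cap L^2_0$ with $DS_T(x)h\in\mathcal C$. For small $\eps>0$, the datum $\tilde x=x+\eps h$ satisfies
\[
 \tilde x\in O,\qquad S_T\tilde x\in U,\qquad S_T\tilde x-S_Tx\in\mathcal C .
\]
By \eqref{eq:floor} and Lemma~\ref{lem:trap}, the orbits of $S_Tx$ and $S_T\tilde x$ lie in $V$ at all integer times. This contradicts Lemma~\ref{lem:cone}.
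\end{proof}

\subsection{Subcritical boundedness}\label{sec:sub}

This part of the theorem is classical \cite[Chapter~4]{Suzuki}. We bound the entropy by using Jensen's inequality in the manner of Brezis--Merle \cite{BM}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $0<\beta<4\pi$]
Fix $\alpha\in(\beta/2,2\pi)$. By \eqref{eq:green}, $e^{\alpha G(z,y)}\le C|z-y|^{-\alpha/\pi}$. Two applications of Jensen's inequality give
\[
 \alpha\int\rho c-\int\rho\log\rho\le\log\int e^{\alpha c}
 \le\log\iint e^{\alpha G(z,y)}\rho(y)\,dy\,dz\le C .
\]
Thus $\F(\rho)\ge(1-\frac\beta{2\alpha})\int\rho\log\rho-C$, and the entropy stays bounded along the solution.

Suppose that the solution is unbounded. Then there are times $t$, bounded away from zero, at which $M=\|\rho(t)\|_\infty=\max_{t'\le t}\|\rho(t')\|_\infty$ is arbitrarily large. Splitting at the height $\sqrt M$ and using the entropy bound, we find on $[0,t]$ that
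\[
 \int\rho^{4/3}\le M^{1/6}+\frac{CM^{1/3}}{\log M},\qquad\text{hence}\qquad
 \|\nabla c\|_4\le C\|\rho\|_{4/3}=o(M^{1/4}).
\]
Apply Duhamel's formula on $[t-\delta,t]$ with $\delta=2C_0/M$. By \eqref{eq:heat},
\[
 M\le\frac{C_0}\delta+C\delta^{1/4}M\sup_{[0,t]}\|\nabla c\|_4=\frac M2+o(M),
\]
which fails for large $M$. The solution is therefore bounded, and it is global by (S3).
\end{proof}

\end{document}
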